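# Certifying the smoothness of noisy curves, with application to honest confidence bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $N$ independent curves is measured with error at $\mu$ random times. We ask for a band that contains a given curve with prescribed probability whenever the curves have regularity at least $\beta$, and that narrows when they have a higher regularity $\alpha$. With a single curve, no such band exists. We determine the smallest possible width, up to constants, for every $N$ and every $\alpha>\beta$. Additional curves bring at most a logarithmic gain until $N$ reaches $\mu^{1/(2\beta+1)}$. Past this point the width decreases polynomially, with an exponent governed by the integer $\lceil 1/(2\alpha-2\beta)\rceil$. It reaches the minimax estimation rate, with no logarithmic loss, once $N$ exceeds an explicit polynomial threshold. One band, computed in nearly linear time, attains the optimal width for all $\alpha$. It requires neither self-similarity, nor Gaussianity, nor knowledge of the error distribution. We also solve the corresponding problem for pointwise intervals.

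## 1 Introduction

In functional data analysis (FDA), the objects of interest are curves, but the records are noisy values at scattered times. Each curve has to be reconstructed, and the accuracy of the reconstruction depends on a regularity that is rarely known. Golovkine, Klutchnikoff and Patilea [13] showed that this regularity can be estimated by pooling a sample of curves, and used the estimate to smooth new curves at a nearly optimal rate. See [14] for further developments.

Their analysis assumes that the variance of the increments follows an exact local power law, and that all higher moments scale with the same exponent. Conditions of this kind play the role of self-similarity in nonparametric regression. There it is known that, without such conditions, the smoothness of a function cannot be learned well enough to produce adaptive error bars [10, 19]. This leaves open a basic question. Does replication itself make smoothness learnable, and if so, how many curves are needed? We answer it exactly.

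Let $X^{(1)},\dots,X^{(N)}$ be independent copies of a process $X$ on $[0,1]$. We observe the pairs $(Y^{(n)}_m,T^{(n)}_m)$, where

$$
Y^{(n)}_m=X^{(n)}(T^{(n)}_m)+\varepsilon^{(n)}_m,\qquad 1\le n\le N,\quad 1\le m\le\mu. \tag{1}
$$

The times are random with a known density. The errors are centered, and their unknown distribution may depend on the curve and on the time. One may think of $X^{(N)}$ as a new curve and of the others as a learning set.

We are only told that the paths of $X$ have regularity at least $\beta>0$. A band is *honest* if it contains the whole curve $X^{(N)}$ with probability at least $1-\gamma$, for every such process. The probability includes the draw of the curve, as in conformal prediction. We want the band to be narrow when the paths happen to have regularity $\alpha>\beta$.

To state the answer, put

$$
\rho_\alpha=\Big(\frac{\log\mu}{\mu}\Big)^{\frac{\alpha}{2\alpha+1}},\quad D=\mu^{\frac1{2\beta+1}},\quad p=\Big\lceil\frac1{2(\alpha-\beta)}\Big\rceil,\quad \omega(a,j)=(N\mu^{2j})^{-\frac{a}{4ja+2j+1}}.
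$$

We prove that the smallest expected width of an honest band is of the exact order

$$
W=\begin{cases}\Big(\dfrac{\log(eD/N)}{\mu}\Big)^{\frac{\beta}{2\beta+1}}, & N\le D,\\[3mm] \max\Big\{\rho_\alpha,\ \omega(\beta,p),\ \omega\big(\alpha-\tfrac1{2p},\,p+1\big)\Big\}, & N>D.\end{cases} \tag{2}
$$

For $N=1$ this is $\rho_\beta$, which is the classical impossibility of adaptation. For $N\ge\mu^{2/\beta}$ it is $\rho_\alpha$, which cannot be improved even when the law of $X$ is known.

The integer $p$ appears because a rough process can imitate a smooth one in its first few moments. In particular, when $\alpha\le\beta+1/2$, exact knowledge of the mean and covariance functions gives no improvement on $\rho_\beta$. Thus quadratic-mean regularity is not enough for bands, although we show that it is enough for pointwise intervals.

In Section 2, we build upper confidence bounds for the roughness of the curves at each scale. In Section 3, we turn them into bands and pointwise intervals and state their optimality. All proofs are in the Appendix.

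## 2 Certifying the regularity

### 2.1 The methodology

Fix an integer $q\ge1$ and a constant $L\ge3$. Except in Appendix D, the letters $k,k'$ denote powers of two, called *levels*, and sums over them run over powers of two. Divide $[0,1]$ into $k$ equal cells. Let $P_k$ be the $L^2$-projection onto the functions that are polynomials of degree less than $q$ on each cell. For $0<\alpha\le q$, define

$$
\mathcal H(\alpha)=\big\{x\in C[0,1]:\ \|x\|_\infty\le L,\ \ \|x-P_kx\|_\infty\le Lk^{-\alpha}\text{ for all }k\big\}.
$$

These sets decrease with $\alpha$. By Taylor's formula, $\mathcal H(\alpha)$ contains a ball of the Hölder space of order $\alpha$. Our lower bounds only use functions in such balls.

Let $\psi_1,\dots,\psi_q$ be an orthonormal basis of the range of $P_2-P_1$, extended by zero outside $[0,1]$; see [1]. For $\lambda=(l,i)$ in $\Lambda_k=\{0,\dots,k-1\}\times\{1,\dots,q\}$, set

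$$
\psi_{k,\lambda}(t)=\psi_i(kt-l),\qquad c_{k,\lambda}(x)=k\int_0^1x\,\psi_{k,\lambda}.
$$

Then $P_{2k}x-P_kx=\sum_\lambda c_{k,\lambda}(x)\psi_{k,\lambda}$, and each $\psi_{k,\lambda}$ is orthogonal to the range of $P_k$. Hence, for $x\in\mathcal H(\alpha)$,

$$
|c_{k,\lambda}(x)|\le Lk^{-\alpha},\qquad \|x-P_kx\|_\infty\le C_q\sum_{k'\ge k}\max_\lambda|c_{k',\lambda}(x)|. \tag{3}
$$

Write $c^{(n)}_{k,\lambda}=c_{k,\lambda}(X^{(n)})$. By (3), the average bias of a smoother is controlled by the quantities

$$
u_k=\frac1N\sum_{n=1}^N\max_{\lambda\in\Lambda_k}|c^{(n)}_{k,\lambda}|.
$$

At the levels that matter, the individual coefficients are too small to be seen through the noise. However, for even $r$,

$$
u_k\le(\theta_{k,r}/N)^{1/r},\qquad\text{where}\quad \theta_{k,r}=\sum_{n=1}^N\sum_{\lambda\in\Lambda_k}(c^{(n)}_{k,\lambda})^r, \tag{4}
$$

and $\theta_{k,r}$ has an unbiased estimator that does not involve the error distribution.

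Let $f$ be the density of the observation times. Split the indices $\{1,\dots,\mu\}$ into a first half $\mathcal A$ and a second half $\mathcal B$. For a set $G$ of indices, let

$$
\widehat c^{(n)}_{k,\lambda}(G)=\frac{k}{|G|}\sum_{m\in G}\frac{Y^{(n)}_m\,\psi_{k,\lambda}(T^{(n)}_m)}{f(T^{(n)}_m)} .
$$

Let $\mathcal R$ be the set of even integers in $[2,\log^2\mu]$. For $r\in\mathcal R$, choose disjoint subsets $G_1,\dots,G_r$ of $\mathcal A$, each of size $\lfloor|\mathcal A|/r\rfloor$. With a constant $A_1\ge1$ to be fixed below, define

$$
\widehat\theta_{k,r}=\sum_{n,\lambda}\ \prod_{i=1}^r\widehat c^{(n)}_{k,\lambda}(G_i),\qquad z_{k,r}=\sqrt{\frac{rk}{\mu}}\,\big(N|\Lambda_k|\big)^{\frac1{2r}},
$$

$$
\widehat b_k=\min\Big\{Lk^{-\beta},\ \max_{n,\lambda}\big|\widehat c^{(n)}_{k,\lambda}(\mathcal A)\big|+A_1\sqrt{k/\mu}\Big\}.
$$

For $k\le\mu^{1/\beta}$, the *certificate* at level $k$ is

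$$
U_k=\min\Big\{Lk^{-\beta},\ \min_{r\in\mathcal R}N^{-1/r}\Big[2(\widehat\theta_{k,r})_+^{1/r}+A_1\big(\widehat b_k+z_{k,r}\big)\Big]\Big\}. \tag{5}
$$

For larger $k$, we put $U_k=Lk^{-\beta}$.

For curves of regularity $\alpha$, order $r$ certifies an amplitude of about

$$
k^{1/r-\alpha}+\sqrt{rk/\mu}\,(k/N)^{1/(2r)}.
$$

The first term is the height of a single spike that the remaining cells can mask. It does not beat the prior bound $k^{-\beta}$ if $r<1/(\alpha-\beta)$. The second term is the statistical error, which grows with $r$ when $N>k$. Formula (2) results from this trade-off.

Only cells containing observations contribute to these statistics. They can therefore be computed in $N\mu$ operations, up to logarithmic factors. Being sums and maxima, they can be updated when a curve arrives.

**Related work.** For a single function, adaptive bands exist under self-similarity or separation conditions [4, 11, 15], or when coverage is required only on average over time [7]. Testing the regularity of one signal is studied in [8].

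In FDA, bands for individual curves are usually based on a Gaussian model [9, 12, 21]. Conformal bands [17] are distribution-free, but they are calibrated on observed curves, whereas in (1) no curve is ever observed. The results of [16, 20] on curve recovery and principal components concern point estimation.

The closest idea is that of Armstrong, Kolesár and Plagborg-Møller [2]. They obtain average coverage for many normal means from estimated second and fourth moments of the biases. Unbiased estimation of even powers, paired with lower bounds by moment matching, goes back to Lepski, Nemirovski and Spokoiny [18]; see also [6]. We use both ideas. To our knowledge, the rate (2) and its dependence on the number of curves are new.

### 2.2 Concentration bounds for the certificates

Fix $\beta\in(0,q)$ and $\gamma\in(0,1/2)$. We impose the following assumptions.

**(H1)** Given the curves, the pairs $(T^{(n)}_m,\varepsilon^{(n)}_m)$ are independent, and identically distributed along each curve. The times have a known density $f$ with $1/L\le f\le L$.

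**(H2)** Given the curves and the times, each error satisfies $\mathbb E\,\varepsilon=0$ and $\mathbb E\exp(|\varepsilon|/L)\le2$.

**(H3)** Every curve belongs to $\mathcal H(\beta)$.

Assumption (H2) allows conditional heteroscedasticity. Assumption (H3) is one-sided: the curves may be smoother at any place and at any scale. Unbounded processes are treated in Section 3.4.

We write $\lesssim$ for an inequality up to a constant depending only on $q,L,\beta,\gamma$, and on $\alpha$ when it appears. Throughout, $\mu$ is assumed to exceed a constant depending on the same quantities, and $N\ge1$ is arbitrary.

**Theorem 1.** *Let the curves be deterministic and let (H1)–(H3) hold. There is a constant $A_1$, depending on $q,L,\gamma$, such that*

$$
\mathbb P(U_k<u_k)\le\gamma/4\qquad\text{for every }k. \tag{6}
$$

*Moreover, for $k\le\mu^{1/\beta}$ and $r\in\mathcal R$,*

$$
\mathbb E\,U_k\lesssim\Big(\frac{\theta_{k,r}}{N}\Big)^{1/r}+\sqrt{\frac{rk}{\mu}}\Big(\frac{|\Lambda_k|}{N}\Big)^{\frac1{2r}}. \tag{7}
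$$

*Both statements remain true if $\Lambda_k$ is replaced, in all definitions, by the $q$ indices of the cell containing a fixed point $t_0$.*

The bound (6) is not simultaneous over levels. We shall not need it to be, and this is one reason why no logarithm is lost.

## 3 Adaptive optimal confidence bands

### 3.1 Construction and coverage

Put $v_k=\sqrt{k\log(\mu)/\mu}$, and select the resolution by a balancing rule in the spirit of Lepski's method:

$$
\widehat k=\min\Big\{k:\ \sum_{k'\ge k}U_{k'}\le v_k\Big\}. \tag{8}
$$

Let $\pi_k(\cdot,\cdot)$ be the kernel of $P_k$. Each curve is smoothed from the second half of its observations:

$$
\widehat X^{(n)}(t)=\frac1{|\mathcal B|}\sum_{m\in\mathcal B}\frac{Y^{(n)}_m\,\pi_{\widehat k}(t,T^{(n)}_m)}{f(T^{(n)}_m)}.
$$

The band for curve $n$ is

$$
\widehat X^{(n)}\pm A_2\,v_{\widehat k}. \tag{9}
$$

**Theorem 2.** *Let the curves be deterministic and let (H1)–(H3) hold. There is a constant $A_2$, depending on $q,L,\gamma$, such that*

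$$
\frac1N\sum_{n=1}^N\mathbb P\Big(\|\widehat X^{(n)}-X^{(n)}\|_\infty\le A_2v_{\widehat k}\Big)\ge1-\gamma .
$$

The expected proportion of curves that are entirely covered is thus at least $1-\gamma$, whatever the curves in $\mathcal H(\beta)$. If the curves are random and identically distributed, as in (1), symmetry gives the same coverage probability for each of them. The constants $A_1,A_2$ can be traced in the proofs. They are conservative, and we make no claim about performance in small samples.

### 3.2 The optimal width

Let $\mathcal P(\alpha)$ be the set of laws under which the $N$ curves, together with their observations, are independent and identically distributed, (H1) and (H2) hold, and $X\in\mathcal H(\alpha)$ almost surely.

A *band* is a pair of data-dependent functions $\ell\le u$. Its *width* is $\|u-\ell\|_\infty$. It is *honest* if

$$
\inf_{\mathbb P\in\mathcal P(\beta)}\mathbb P\big(\ell(t)\le X^{(N)}(t)\le u(t)\text{ for all }t\big)\ge1-\gamma .
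$$

Here is the main result.

**Theorem 3.** *Let $\beta<\alpha\le q$, and let $W$ be given by (2). For every $N\ge1$,*

$$
\inf_{\text{honest bands}}\ \sup_{\mathbb P\in\mathcal P(\alpha)}\mathbb E\|u-\ell\|_\infty\ \asymp\ W .
$$

*The upper bound is attained by the band (9), which does not depend on $\alpha$. If $\beta\ge1/2$, the lower bound remains true when the errors are known to be independent standard Gaussian variables.*

For $\beta<1/2$, our lower bound uses bounded errors whose law depends on the curve, and we do not claim it for known Gaussian noise.

**Corollary 1.** *An honest band with expected width of order $\rho_\alpha$ on $\mathcal P(\alpha)$ exists if and only if*

$$
N\gtrsim\max_{(a,j)}\ \mu^{-2j}\rho_\alpha^{-4j-(2j+1)/a},
$$

*where the maximum is over the two pairs $(\beta,p)$ and $(\alpha-\frac1{2p},p+1)$. The condition $N\ge\mu^{2/\beta}$ is sufficient for every $\alpha\in(\beta,q]$.*

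As an example, suppose that regularity $1/2$ is guaranteed and that the curves are in fact Lipschitz. The optimal width is then of order

$$
\begin{cases}\big(\log(e\sqrt\mu/N)/\mu\big)^{1/4}, & N\le\sqrt\mu,\\ (N\mu^4)^{-1/18}, & \sqrt\mu<N\le\mu^2/\log^6\mu,\\ (\log\mu/\mu)^{1/3}, & N>\mu^2/\log^6\mu.\end{cases}
$$

The middle rate comes from the third term in (2). For $\beta=1$ and $\alpha=2$, the second term sets the threshold instead, and $\mu^{4/5}$ curves suffice for full adaptation.

### 3.3 Pointwise intervals

Fix $t_0\in[0,1]$. In the construction above, restrict $\Lambda_k$ to the cell containing $t_0$ and take $v_k=\sqrt{k/\mu}$. This gives the interval $\widehat X^{(N)}(t_0)\pm A_2v_{\widehat k}$. An interval is honest if it contains $X^{(N)}(t_0)$ with probability at least $1-\gamma$ under every law in $\mathcal P(\beta)$.

**Theorem 4.** *Let $\beta<\alpha\le q$. The above interval is honest. Consider any law in $\mathcal P(\beta)$ such that $\mathbb E\,c_{k,\lambda}(X)^2\le L^2k^{-2\alpha}$ for all cells containing $t_0$. Under this law, its expected length is at most a constant times*

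$$
\mu^{-\frac{\alpha}{2\alpha+1}}+\big(\mu\sqrt N\big)^{-\frac{\beta}{2\beta+1}} .
$$

*No honest interval has a maximal expected length of smaller order on $\mathcal P(\alpha)$.*

Up to constants, the moment condition follows from the local quadratic-mean regularity used in [13], and only its upper bound is needed. For $N=1$ we recover the limits of [5, 19]. In contrast with bands, replication brings a polynomial gain from the start. Adaptation is complete if and only if $N\gtrsim\mu^{2(\alpha-\beta)/(\beta(2\alpha+1))}$.

### 3.4 Unbounded processes and two limitations

Gaussian processes do not satisfy (H3), but a rescaling brings them within its scope.

**Corollary 2.** *Let $\beta<\alpha_0\le\alpha\le q$, and let (H1) and (H2) hold. Suppose that $X$ has continuous paths and that*

$$
\mathbb E\exp(\|X\|_\infty^2/L^2)\le2,\qquad \mathbb E\exp\big(k^{2\alpha}c_{k,\lambda}(X)^2/L^2\big)\le2\quad\text{for all }k,\lambda .
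$$

*Divide the responses by $A_3\sqrt{\log(N\mu)}$, compute (9), and scale back. For a constant $A_3$ depending on $\alpha_0,\beta,q,L$, the resulting band has coverage at least $1-\gamma-1/\mu$, and its expected width is $\lesssim W\sqrt{\log(N\mu)}$.*

With a suitable $L$, this applies to fractional Brownian motion and its integrals. The next result shows that our notion of coverage and our use of higher moments are both necessary.

**Proposition 1.**

*(a) Suppose that $N$ bands cover all $N$ curves simultaneously, with probability at least $1-\gamma$, under every law in $\mathcal P(\beta)$. Then their maximal width has expectation $\gtrsim\rho_\beta$ under some law with $X\equiv0$, whatever $N$.*

*(b) Let $\beta<\alpha\le\min(q,\beta+1/2)$. Suppose that an honest band uses only the observations of $X^{(N)}$ and the exact mean and covariance functions of $X$. Then its expected width is $\gtrsim\rho_\beta$ under some law in $\mathcal P(\alpha)$.*

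## Appendix A. Proof of Theorem 1

We use the moment form of Bernstein's inequality [3, Theorems 2.3 and 2.10]. If $Z_1,\dots,Z_g$ are independent and identically distributed, with $\mathbb E|Z_1|^j\le j!\,K^{j-1}$ for all $j\ge2$, then

$$
\Big\|\frac1g\sum_{i}(Z_i-\mathbb EZ_i)\Big\|_{L^s}\le C\Big(\sqrt{\frac{sK}{g}}+\frac{sK}{g}\Big),\qquad s\ge2. \tag{10}
$$

By (H1)–(H3), the variable $kY\psi_{k,\lambda}(T)/f(T)$ has mean $c_{k,\lambda}(X)$. It vanishes outside a cell of probability at most $L/k$, so it satisfies the moment condition with $K=Ck$. In this appendix, $C$ depends only on $q$ and $L$.

Fix $k\le\mu^{1/\beta}$; for larger $k$, (6) follows from (3). We drop the index $k$ and put

$$
b=\max_{n,\lambda}|c^{(n)}_\lambda|,\qquad t_r=\theta_r^{1/r}\ge b .
$$

**Lemma 1.** *For $r\in\mathcal R$, we have $\mathbb E\widehat\theta_r=t_r^r$ and $\operatorname{Var}\widehat\theta_r\le C^r\big(b^rt_r^r+z_r^{2r}\big)$.*

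*Proof.* The $r$ groups are independent, which gives the mean. Their common size $g$ is at least $\mu/(4r)$.

Fix a curve and one of the $q$ basis functions. Write $c_l$ for the corresponding coefficient in cell $l$, and $\Pi_l=\prod_{i\le r}\widehat c_l(G_i)$. Then

$$
\mathbb E\,\Pi_l^2\le(c_l^2+Crk/\mu)^r .
$$

One observation cannot fall in two cells. Hence, for $l\ne l'$,

$$
\mathbb E\,\Pi_l\Pi_{l'}=\big((1-1/g)\,c_lc_{l'}\big)^r\le c_l^rc_{l'}^r,
$$

because $r$ is even. The covariances across cells are therefore nonpositive.

Summing over the $q$ basis functions costs a factor $q$, by the Cauchy–Schwarz inequality. The curves contribute independently. Thus

$$
\operatorname{Var}\widehat\theta_r\le q\,2^r\sum_{n,\lambda}\Big[(c^{(n)}_\lambda)^{2r}+(Crk/\mu)^r\Big].
$$

The first terms sum to at most $b^rt_r^r$, and the second terms sum to $C^rz_r^{2r}$. ∎

*Proof of Theorem 1.* Suppose that $t_r>A_1(b+z_r)$. Lemma 1 and Chebyshev's inequality give

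$$
\mathbb P(\widehat\theta_r<t_r^r/2)\le8(C/A_1)^r .
$$

For $A_1$ large, the sum of these bounds over $r\ge2$ is at most $\gamma/8$. So, with probability at least $1-\gamma/8$,

$$
t_r\le2(\widehat\theta_r)_+^{1/r}+A_1(b+z_r)\qquad\text{for all }r\in\mathcal R .
$$

Next, $b\le Lk^{-\beta}$ by (3). Chebyshev's inequality, applied to one coefficient attaining the maximum $b$, gives $\mathbb P(\widehat b<b)\le C/A_1^2\le\gamma/8$. Outside these two exceptional events, (4) and (5) give $U_k\ge u_k$. This proves (6).

For (7), Jensen's inequality, Lemma 1 and $b\le t_r$ give

$$
\mathbb E(\widehat\theta_r)_+^{1/r}\le\big(t_r^r+\operatorname{Var}^{1/2}\widehat\theta_r\big)^{1/r}\lesssim t_r+z_r .
$$

If $rk>\mu$, then $\widehat b\le L\lesssim z_r$. If $rk\le\mu$, bound the maximum of the $N|\Lambda_k|$ estimation errors by their $\ell^{2r}$-norm and apply (10) with $s=2r$. This gives $\mathbb E\widehat b\lesssim b+z_r$.

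Therefore $\mathbb E\,U_k\lesssim N^{-1/r}(t_r+z_r)$, which is (7). The argument is unchanged when $\Lambda_k$ is restricted to one cell. ∎

## Appendix B. Proof of Theorem 2

Let $k^\circ$ be the smallest level such that $\sum_{k\ge k^\circ}u_k\le2v_{k^\circ}$. It is deterministic. We first show that

$$
\mathbb P(\widehat k<k^\circ)\le\gamma/2. \tag{11}
$$

We may assume that $k^\circ>1$. Then $S=\sum_{k\ge k^\circ/2}u_k$ exceeds $2v_{k^\circ/2}$. By (6),

$$
\mathbb E\sum_{k\ge k^\circ/2}u_k\mathbf 1_{\{U_k<u_k\}}\le\gamma S/4 .
$$

By Markov's inequality, with probability at least $1-\gamma/2$,

$$
\sum_{k\ge k^\circ/2}U_k\ge S/2>v_{k^\circ/2}.
$$

The left side of the inequality in (8) is nonincreasing in $k$, and the right side is increasing. So on this event no $k\le k^\circ/2$ satisfies it. This proves (11).

On the event $\{\widehat k\ge k^\circ\}$, (3) gives

$$
\frac1N\sum_n\|X^{(n)}-P_{\widehat k}X^{(n)}\|_\infty\le C_q\sum_{k\ge k^\circ}u_k\le2C_qv_{\widehat k}. \tag{12}
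$$

Since $U_k\le Lk^{-\beta}$, we always have $\widehat k\lesssim(\mu/\log\mu)^{1/(2\beta+1)}$. In particular, $\widehat k\le\mu/\log\mu$.

The level $\widehat k$ is independent of the observations indexed by $\mathcal B$. Expand $\widehat X^{(n)}-P_{\widehat k}X^{(n)}$ in the Legendre polynomials of each cell. Its $q\widehat k$ coefficients are centered averages to which (10) applies, with $K=C\widehat k$. Taking $s=\log\mu$, we obtain

$$
\mathbb E\big[\|\widehat X^{(n)}-P_{\widehat k}X^{(n)}\|_\infty\ \big|\ \widehat k\big]\le Cv_{\widehat k}. \tag{13}
$$

By (11)–(13) and Markov's inequality, the average probability of noncoverage is at most $\gamma/2+(2C_q+C)/A_2$. This is at most $\gamma$ for $A_2$ large. ∎

## Appendix C. Proofs of the upper bounds

For any level $k_0$,

$$
v_{\widehat k}\le v_{k_0}+\sqrt2\sum_{k\ge k_0}U_k. \tag{14}
$$

Indeed, if $\widehat k>k_0$, then $\widehat k/2\ge k_0$ violates the inequality in (8), and $v_{\widehat k}=\sqrt2\,v_{\widehat k/2}$.

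*Proof of the upper bound in Theorem 3.* Honesty follows from Theorem 2. Under $\mathcal P(\alpha)$, apply (7) conditionally on the curves, with $r=2j\in\mathcal R$. For $k\le\mu^{1/\beta}$, this gives

$$
\mathbb E\,U_k\lesssim B_j(k)+V_j(k),\qquad B_j(k)=k^{\frac1{2j}-\alpha},\quad V_j(k)=\sqrt{\frac{jk}{\mu}}\Big(\frac kN\Big)^{\frac1{4j}}. \tag{15}
$$

We also have $U_k\le Lk^{-\beta}$ at all levels. Put $K=W^{-1/\beta}$. Since $W\ge\mu^{-1/2}$, we have $K\le\mu^{1/\beta}$. The levels $k\ge K$ contribute $\lesssim W$ to (14). It remains to choose $k_0$, and an order $j$ for each level in $[k_0,K)$. All the orders below are $\lesssim\log\mu$, so $2j\in\mathcal R$.

**The case $N\le D$.** Put $\Delta=\log(eD/N)$, so that $K=(\mu/\Delta)^{1/(2\beta+1)}\le D$. Take $k_0\asymp(\mu/\log\mu)^{1/(2\alpha+1)}$. Then $v_{k_0}\asymp\rho_\alpha\lesssim W$.

Fix an integer $J$ such that

$$
\frac{\alpha-1/(2J)}{2\alpha+1}>\frac{\beta}{2\beta+1},
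$$

and use $j=\max(J,\lceil\Delta\rceil)$. Then $\sum_{k\ge k_0}B_j(k)\lesssim k_0^{1/(2J)-\alpha}\lesssim W$. For $k<K$, we have $k/N\le e^\Delta$, so $V_j(k)\lesssim\sqrt{\Delta k/\mu}$. These terms sum to $\lesssim\sqrt{\Delta K/\mu}=W$.

**The case $N>D$.** Put $\kappa=W^{-1/\alpha}$ and $Q=\mu W^2$. Since $\rho_\alpha\le W\lesssim\mu^{-\beta/(2\beta+1)}$,

$$
Q\ge\kappa\log\mu,\qquad\log\kappa\asymp\log\mu .
$$

Choose $k_0$ in $[2Q/\log\mu,\ 4Q/\log\mu)$. Then $v_{k_0}\le2W$.

For $j\ge p$, put $a_j=\alpha-1/(2j)\ge\beta$ and $k_j=W^{-1/a_j}$. These numbers need not be powers of two. They satisfy $K\ge k_p>k_{p+1}>\dots>\kappa$. Moreover,

$$
B_j(k)=W\Big(\frac{k_j}{k}\Big)^{a_j},\qquad V_j(k)=W\sqrt j\,\Big[\frac kN\Big(\frac kQ\Big)^{2j}\Big]^{\frac1{4j}}. \tag{16}
$$

The inequalities $W\ge\omega(\beta,p)$ and $W\ge\omega(a_p,p+1)$ can be rewritten as

$$
N\ge K(K/Q)^{2p},\qquad N\ge k_p(k_p/Q)^{2p+2}. \tag{17}
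$$

Since $k_j/\kappa=k_j^{1/(2j\alpha)}$, we have

$$
k_j\Big(\frac{k_j}{Q}\Big)^{2j+2}=k_j^{\,1+\frac{j+1}{j\alpha}}\Big(\frac\kappa Q\Big)^{2j+2}. \tag{18}
$$

The right side decreases with $j$. By (17), it is at most $N$ for every $j\ge p$.

Let $J>p$ be a constant to be chosen below. Use order $p$ on $[k_p,K)$, and order $j+1$ on $[k_{j+1},k_j)$ for $p\le j<J$. On each interval, the first term of (16) decreases geometrically from a value at most $W$. The second term increases geometrically to a value $\lesssim W$, by (17) and (18). So the levels in $[k_J,K)$ contribute $\lesssim W$.

It remains to treat the levels $k_0\le k<k_J$, if there are any. Write $k_J=\kappa^{1+e_J}$, where $e_J=1/(2J\alpha-1)$, and put $\eta=1/(6p)$. If such levels exist, then $Q\le k_J\log\mu\le\kappa^{1+2e_J}$. By (18) with $j=p$,

$$
N/k\ge\kappa^{(1+6\eta)/\alpha-(4p+5)e_J}\ge k^{(1+3\eta)/\alpha}, \tag{19}
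$$

provided $J$ is large enough. Put $x=k\log(\mu)/Q$, so that $2\le x\le k/\kappa\le k^{e_J}$. Use the order

$$
j=\Big\lceil\frac{(1+\eta)\log k}{2\alpha\log x}\Big\rceil\le\frac{(1+2\eta)\log k}{2\alpha\log x}.
$$

The last inequality holds for $J$ large, because $\log k/\log x\ge1/e_J$. Since $k\ge x\kappa$,

$$
B_j(k)\le W\,k^{1/(2j)}x^{-\alpha}\le W\,x^{-\alpha\eta/(1+\eta)} .
$$

Since $j\lesssim\log\mu$, (19) gives

$$
V_j(k)=W\sqrt{\frac{jx}{\log\mu}}\Big(\frac kN\Big)^{\frac1{4j}}\lesssim W\,x^{\frac12-\frac{1+3\eta}{2+4\eta}}=W\,x^{-\eta/(2+4\eta)} .
$$

The variable $x$ doubles from one level to the next, so both bounds sum to $\lesssim W$. By (14), $\mathbb E\,v_{\widehat k}\lesssim W$. ∎

*Proof of the upper bound in Theorem 4.* The proof of Theorem 2 applies at $t_0$. The expansion behind (3) only involves the cells containing $t_0$, and (13) is replaced by the variance bound $C\widehat k/\mu$. So the interval is honest.

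By (7) with $r=2$ and Jensen's inequality,

$$
\mathbb E\,U_k\lesssim k^{-\alpha}+\min\Big\{k^{-\beta},\ \sqrt{k/(\mu\sqrt N)}\Big\},\qquad k\le\mu^{1/\beta}.
$$

The higher levels contribute $\lesssim1/\mu$. Now apply (14) with $k_0\asymp\mu^{1/(2\alpha+1)}$ and sum the geometric series. ∎

*Proof of Corollary 2.* By a union bound, with probability at least $1-1/\mu$,

$$
\|X^{(n)}\|_\infty\lesssim\sqrt{\log(N\mu)},\qquad|c^{(n)}_{k,\lambda}|\lesssim k^{-\alpha}\sqrt{\log(kN\mu)}\qquad\text{for all }n,k,\lambda .
$$

On this event, for $A_3$ large, the rescaled curves belong to $\mathcal H(\beta)$, because $\alpha\ge\alpha_0>\beta$. Their coefficients are also bounded by $Lk^{-\alpha}$ at all levels $k\le\mu^{1/\beta}$, which is all that (15) uses. The rescaled errors still satisfy (H2).

Conditionally on the curves, Theorem 2 and the above width bound therefore apply. On the complementary event, $v_{\widehat k}\lesssim1$, which adds $\lesssim1/\mu\le W$ to its expectation. ∎

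## Appendix D. Proofs of the lower bounds

In this appendix, $k$ is any positive integer. Let $g$ be a smooth function supported in $(0,1)$, with $0\le g\le1$ and $g(1/2)=1$. Put $g_l(t)=g(kt-l)$. There is $\delta\in(0,1/2]$ such that, for $0<a\le q$,

$$
x=\sum_{l=0}^{k-1}\xi_lg_l\in\mathcal H(a)\qquad\text{whenever }\max_l|\xi_l|\le\delta k^{-a}. \tag{20}
$$

Indeed, bounding either $x$ or its $q$th derivative gives $\|x-P_{k'}x\|_\infty\lesssim\delta k^{-a}\min\{1,(k/k')^q\}$ for every level $k'$. The same holds for one bump centered at $t_0$.

We use two error models, both satisfying (H2). In the *binary* model, $Y=\pm1$ with conditional mean $X(T)$. In the *Gaussian* model, the errors are standard normal.

**Lemma 2.** *Fix an integer $j\ge1$. Let $\nu_0,\nu_1$ be laws on $[-h,h]$, with $h\le1/2$ and $\nu_0(\{0\})\ge1/j$. Suppose that the differences $\Delta_i$ of their $i$th moments vanish for $i<2j$ and satisfy $|\Delta_i|\le\zeta h^i$ for $i\ge2j$.*

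*Consider a cell of length at most $1/k$ on which the curve is a bump whose amplitude is drawn from $\nu_1$ or from $\nu_0$. Given the design, take the Kullback–Leibler divergence between the two laws of the responses in this cell. In the binary model, its expectation is at most*

$$
C_j\,\zeta^2s^{2j}e^{2s},\qquad\text{where }s=L\mu h^2/k .
$$

*The same holds in the Gaussian model if $k\lesssim\mu$.*

*Proof.* Let $M$ be the number of times in the cell, and let $w_1,\dots,w_M\in[0,1]$ be the values of the bump at these times. Let $f_0,f_1$ be the two densities of the responses with respect to pure noise. Since $f_0\ge1/j$, the divergence is at most

$$
\chi^2(f_1,f_0)\le j\,\|f_1-f_0\|_2^2,
$$

where the norm is taken under pure noise.

In the binary model, amplitude $\xi$ has density $\prod_m(1+\xi w_my_m)$. The products of distinct $y_m$ are orthonormal, so

$$
\|f_1-f_0\|_2^2\le\sum_i\Delta_i^2\binom Mi .
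$$

As $\mathbb E\binom Mi\le(L\mu/k)^i/i!$, the expectation is at most $\zeta^2s^{2j}e^s$.

In the Gaussian model, the densities for amplitudes $\xi$ and $\xi'$ have inner product $\exp(\xi\xi'|w|^2)$. Hence

$$
\|f_1-f_0\|_2^2=\sum_i\Delta_i^2\frac{|w|^{2i}}{i!}\le\zeta^2(h^2M)^{2j}e^{h^2M}.
$$

For $k\lesssim\mu$, we have $\mathbb EM^{4j}\lesssim(\mu/k)^{4j}$. Also $\mathbb Ee^{2h^2M}\le e^{4s}$. The Cauchy–Schwarz inequality concludes. ∎

**Lemma 3.** *Fix an integer $j\ge1$ and $a\in[\beta,\alpha]$ with $(2j-2)(\alpha-a)\le1$. There are constants $c,k_*>0$ with the following property. Let $k\ge k_*$, $h=\epsilon k^{-a}$ with $0<\epsilon\le c$, and $s=L\mu h^2/k$. If*

$$
Ns^{2j}e^{2s}\le ck, \tag{21}
$$

*then every honest band has expected width at least $ch$ under some law in $\mathcal P(\alpha)$. In the Gaussian model, we also require $k\lesssim\mu$.*

*Proof.* Put $\gamma'=(1-2\gamma)/4$ and $B=\log(1/\gamma')$. Let

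$$
\tau=\min(\delta k^{-\alpha},h/4),\qquad x_i=\tau\sqrt{i/j},\quad0\le i<j .
$$

Lagrange interpolation in the variable $x^2$ provides weights $w_i$ such that

$$
R(h)=\sum_iw_iR(x_i),\qquad|w_i|\le C_j(h/\tau)^{2j-2},
$$

for every even polynomial $R$ of degree at most $2j-2$. Let $\sigma_x$ denote the uniform law on $\{-x,x\}$, and define

$$
\nu_0=\frac1j\sum_i\sigma_{x_i},\qquad\nu_1=\nu_0+\frac Bk\Big(\sigma_h-\sum_iw_i\sigma_{x_i}\Big).
$$

Both measures have total mass one. For $j\ge2$, the condition on $a$ gives

$$
(h/\tau)^{2j-2}\le4^{2j-2}+(\epsilon/\delta)^{2j-2}k .
$$

So $B|w_i|/k\le1/j$ when $c$ is small and $k_*$ is large. For $j=1$, the only weight equals one, and the same inequality holds. Thus $\nu_1$ is a probability measure.

The moments of $\nu_0$ and $\nu_1$ agree up to order $2j-1$, and all odd moments vanish. For even $i\ge2j$,

$$
|\Delta_i|\le\frac Bk\Big(h^i+jC_j(h/\tau)^{2j-2}\tau^i\Big)\lesssim\frac{h^i}{k}.
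$$

Under $\mathbb P_0$ and $\mathbb P_1$, let each curve be $\sum_l\xi_lg_l$, with all amplitudes independent and drawn from $\nu_0$ and $\nu_1$, respectively. By (20), $\mathbb P_0\in\mathcal P(\alpha)$ and $\mathbb P_1\in\mathcal P(\beta)$.

Given the design, the $Nk$ cells are independent. By Lemma 2 with $\zeta\asymp1/k$, the divergence between the two laws of the data is $\lesssim Ns^{2j}e^{2s}/k$. By (21) and Pinsker's inequality, their total variation distance is at most $\gamma'$ when $c$ is small.

Suppose that an honest band has expected width at most $\gamma'h/4$ under $\mathbb P_0$. Let $\mathcal E$ be the event that the band lies within $[-h/2,h/2]$ at all cell midpoints. Under $\mathbb P_0$, we have $\|X^{(N)}\|_\infty\le h/4$. Honesty and Markov's inequality then give $\mathbb P_0(\mathcal E)\ge1-\gamma-\gamma'$. Hence

$$
\mathbb P_1(\mathcal E)\ge1-\gamma-2\gamma'.
$$

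Under $\mathbb P_1$, the curve $X^{(N)}$ has an amplitude equal to $\pm h$ with probability at least $1-e^{-B}=1-\gamma'$. When this happens together with $\mathcal E$, the band misses the curve. The probability of noncoverage is therefore at least $1-\gamma-3\gamma'>\gamma$, a contradiction. ∎

*Proof of the lower bound in Theorem 3.* In each step, $\epsilon$ is a sufficiently small constant.

**The case $N\le D$.** Apply Lemma 3 with $j=1$, $a=\beta$ and $k=\lceil(\mu/\Delta)^{1/(2\beta+1)}\rceil$, where $\Delta=\log(eD/N)$. Then $s\le L\epsilon^2\Delta$ and $N/k\le\Delta e^{1-\Delta}$. Consequently

$$
Ns^2e^{2s}/k\lesssim\epsilon^4\Delta^3e^{-\Delta/2}\lesssim\epsilon^4 .
$$

So (21) holds, and the width is $\gtrsim k^{-\beta}\asymp W$.

**The terms $\omega(a,j)$, for $N>D$.** Let $(a,j)$ be either $(\beta,p)$ or $(\alpha-\frac1{2p},p+1)$. By the definition of $p$, both pairs satisfy $a\ge\beta$ and $(2j-2)(\alpha-a)\le1$. Take

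$$
k=\big\lceil(N\mu^{2j})^{1/(4ja+2j+1)}\big\rceil .
$$

Since $N>D\ge\mu^{1/(2a+1)}$, we have $k\ge\mu^{1/(2a+1)}$, and so $s\le L\epsilon^2$. Also $Ns^{2j}\le(L\epsilon^2)^{2j}k$. Lemma 3 gives a width $\gtrsim k^{-a}\asymp\omega(a,j)$.

**The term $\rho_\alpha$.** Take $k=\lceil(\mu/\log\mu)^{1/(2\alpha+1)}\rceil$ and $h=\epsilon k^{-\alpha}$. Draw all amplitudes independently from $\sigma_h$. This fixed law belongs to $\mathcal P(\alpha)$, and under it the other curves carry no information on $X^{(N)}$.

If cell $l$ contains $M_l$ times, the Hellinger affinity between its two signs is at least $e^{-M_lh^2}$, in both error models. By Le Cam's inequality, any guess of that sign is wrong with probability at least $\frac14e^{-2M_lh^2}$. At least $k/2$ cells have $M_l\le2\mu/k$, and the cells are independent given the design. So all the signs are guessed correctly with probability at most

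$$
\exp\Big(-\frac k8\,e^{-4\mu h^2/k}\Big)\le\exp\big(-k\mu^{-4\epsilon^2}/8\big),
$$

which tends to zero for small $\epsilon$.

A band of width less than $2h$ that covers the curve reveals all the signs. Hence an honest band has width at least $2h$ with probability at least $1-\gamma-o(1)$. This gives the bound $\rho_\alpha$.

**Gaussian errors.** Lemma 3 is only needed when the bound it provides is at least $\rho_\alpha\ge\mu^{-1/2}$. In that case $k\lesssim\mu^{1/(2\beta)}$. If $\beta\ge1/2$, the requirement $k\lesssim\mu$ is met. ∎

*Proof of Corollary 1.* For $N\le D$, we have $W/\rho_\alpha\to\infty$. The stated condition is the solution of $\omega(a,j)\lesssim\rho_\alpha$ for the two pairs, and it forces $N>D$.

For $N=\mu^\nu$, the inequality $\omega(a,j)\le\mu^{-\alpha/(2\alpha+1)}$ holds when

$$
\nu\ge\frac{\alpha+2j(\alpha-a)}{a(2\alpha+1)} .
$$

For both pairs, $2j(\alpha-a)\le2\alpha+2$ and $a\ge\beta$. So the right side is at most $2/\beta$. ∎

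*Proof of the lower bound in Theorem 4.* We use the binary model and a single bump centered at $t_0$.

First take $k=\lceil(\mu\sqrt N)^{1/(2\beta+1)}\rceil$ and $h=\epsilon k^{-\beta}$. Compare $X\equiv0$ with curves whose amplitudes are drawn independently from $\sigma_h$. By Lemma 2 with $j=\zeta=1$, the divergence is $\lesssim Ns^2e^{2s}\lesssim\epsilon^4$. The last two paragraphs of the proof of Lemma 3, applied at $t_0$, give an expected length $\gtrsim h$ when $X\equiv0$.

Next take $k=\lceil\mu^{1/(2\alpha+1)}\rceil$ and $h=\epsilon k^{-\alpha}$, with amplitudes drawn from $\sigma_h$. The divergence between the two signs of $X^{(N)}$ is $\lesssim\mu h^2/k\le\epsilon^2$. So the sign can be guessed with probability at most $1/2+O(\epsilon)$. Since $1-\gamma>1/2$, an honest interval has length at least $2h$ with probability bounded away from zero. ∎

*Proof of Proposition 1.* Take $k=\lceil(\mu/\log\mu)^{1/(2\beta+1)}\rceil$ and $h=\epsilon k^{-\beta}\asymp\rho_\beta$. For small $\epsilon$ and fixed $j$, we have $s^{2j}e^{2s}/k\to0$.

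For (a), repeat the proof of Lemma 3 with $j=1$, replacing $B/k$ by $B/(kN)$. The divergence is $\lesssim s^2e^{2s}/(kN)$. Under $\mathbb P_1$, some curve has an amplitude $\pm h$ with probability at least $1-e^{-B}$. The same contradiction follows, with $\mathcal E$ now referring to all $N$ bands.

For (b), use the construction of Lemma 3 with $N=1$, $j=2$ and $a=\beta$. This is allowed because $2(\alpha-\beta)\le1$. The two processes have the same mean and covariance functions, so the band is the same function of the data under both laws. The proof then applies unchanged. ∎
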